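\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[Shintani relation: arbitrary irreducible representations]{Shintani relation for base change:\\ arbitrary irreducible representations}
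\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\noindent{\bf Abstract.} Let $E/F$ be a cyclic extension of local fields. Badulescu and Henniart proved, in characteristic zero, that a unitary or elliptic representation $\pi$ of $GL_n(F)$ and its base change satisfy the Shintani character relation. We characterize all the irreducible $\pi$ with this property. If $F$ is non-Archimedean, of any characteristic, write $\pi$ as a product of factors supported on distinct cuspidal lines. The relation holds if and only if the product of the base changes of these factors is irreducible. Moreover, every Galois-stable irreducible representation of $GL_n(E)$ is a Shintani lift. For $\C/\R$ we give a necessary and sufficient condition in terms of intersection cohomology, and we show that for every $n\geq 7$ some Galois-stable irreducible representation of $GL_n(\C)$ is not a Shintani lift.

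\section{Introduction}

This paper determines the irreducible representations of a general linear group over a local field whose cyclic base change is expressed by a character identity.

Fix a cyclic extension $E/F$ of local fields and a generator $\s$ of its Galois group. An irreducible representation $\pi$ of $GL_n(F)$ has a base change $\pi_E$, which is a $\s$-stable irreducible representation of $GL_n(E)$ ([AC], [HL]). As in [BH], we call $\pi_E$ a {\bf Shintani lift} of $\pi$, and say that $\pi$ {\bf has a Shintani lift}, if
\begin{equation}\label{Sh}
\chi_{\pi_E,\s}(g)=\chi_\pi(\N g)
\end{equation}
for all $\s$-regular $g\in GL_n(E)$. Here $\chi_\pi$ is the character, $\chi_{\pi_E,\s}$ the normalized twisted character, and $\N$ the norm map.

Arthur and Clozel proved \eqref{Sh} for tempered $\pi$, and Henniart and Lemaire did so in positive characteristic. Badulescu and Henniart [BH] proved it for unitary and for elliptic $\pi$ in characteristic zero, using the trace formula in the unitary case. They also showed that it fails for a principal series of $GL_2(F)$.

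Suppose first that $F$ is non-Archimedean. An irreducible representation is {\bf rigid} if its cuspidal support lies in one line $\{\nu^a\rho:a\in\Z\}$, where $\nu=|\det|$. Every irreducible $\pi$ is a product $\pi_1\times\dots\times\pi_k$ of rigid representations on distinct lines. Our main result is:

\head{Theorem.} {\it Let $F$ be non-Archimedean. Then $\pi$ has a Shintani lift if and only if $\pi_{1,E}\times\dots\times\pi_{k,E}$ is irreducible. Every $\s$-stable irreducible representation of $GL_n(E)$ is a Shintani lift.}
\medskip

We also compute $\chi_\pi\circ\N$ when the relation fails: it is a sum of twisted characters with explicit non-negative integer coefficients (Theorem C). The unitary and elliptic cases follow at once, with no global argument beyond those needed for tempered representations.

The extension $\C/\R$ behaves differently. Theorem D gives a necessary and sufficient condition for every irreducible $\pi$. It compares the stalks of an intersection complex on symmetric matrices with the trace of transposition on an intersection complex on $GL_n$. We deduce that the second assertion of the Theorem is false for $\C/\R$ as soon as $n\geq7$ (Theorem E). The condition of Theorem D can be tested by the Kazhdan--Lusztig--Vogan algorithms, but we do not reduce it to a closed combinatorial rule, and we do not know whether $7$ is the least possible rank in Theorem E.

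The proofs are in section \ref{proofs}. The essential non-Archimedean step is:

\head{Proposition.} {\it If $F$ is non-Archimedean, every rigid representation has a Shintani lift.}
\medskip

Elliptic representations are rigid, and our proof extends the argument given for them in [BH], 6.4. From there we take the plan of decomposing standard modules on both sides, and the remark that subquotients moved by $\s$ contribute nothing to the twisted trace. That argument follows the normalized operator into subquotients by multiplicity one, which fails in general. We recognize the normalized operator instead by its action on Jacquet modules, and we use a functorial cyclic product to treat lines that are not $\s$-stable.

Several other works are related to ours. Mitra and Sayag [MS] study the base change of rigid and ladder representations through their multisegments and their models. Fatou and Lemaire [FL] treat automorphic induction of unitary representations. Twisted Kazhdan--Lusztig formulas in the Whittaker normalization are known for the automorphism $g\mapsto{}^tg^{-1}$: see [Ch] for the $p$-adic unramified principal series and [AAM] for $GL_n(\R)$. The Archimedean trace functions we use are those of Lusztig and Vogan [LV2], and, as in [AAM], we find the normalizing signs by looking at the generic constituent. A sheaf-theoretic description of real endoscopic lifting, on the dual side, is given in [ABV] and [CM].

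\section{Notation and basic facts}

Representations are complex and of finite length. They are smooth if the field is non-Archimedean. Otherwise they are Harish-Chandra modules, identified with their Casselman--Wallach globalizations. The sign $\times$ denotes normalized parabolic induction.

\subsection{Classifications}

This subsection applies to $F$ and to $E$. An irreducible $\pi$ is the unique irreducible quotient of its {\bf standard module} $S(\pi)$, a product of essentially square integrable representations with decreasing exponents. It has multiplicity one in $S(\pi)$, so the endomorphisms of $S(\pi)$ are scalars. Let $\|\pi\|$ be the Euclidean norm of the vector in $\R^n$ formed by these exponents. Every other irreducible subquotient $\pi'$ of $S(\pi)$ has $\|\pi'\|<\|\pi\|$ ([BW], IV.4.13 and XI.2.13).

In the non-Archimedean case, the {\bf lines} of $\pi$ are the sets $\{\nu^a\rho:a\in\Z\}$ with $\rho$ in its cuspidal support. In the Archimedean case they are the classes in $\C/\Z$ of the coordinates of its infinitesimal character. The lines of any representation are those of its irreducible subquotients. Two representations are {\bf disjoint} if they have no common line. An irreducible representation with only one line is {\bf rigid}. The following is standard ([Ze], section 8; [SV]).

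\head{(L)} {\it If $\pi_1,\pi_2$ are irreducible and disjoint, then $\pi_1\times\pi_2\simeq\pi_2\times\pi_1$ is irreducible, with standard module $S(\pi_1)\times S(\pi_2)$. Every irreducible representation is a product of pairwise disjoint rigid representations, unique up to order.}
\medskip

We call these its {\bf rigid factors}.

Let the field be non-Archimedean and $\rho$ cuspidal. For a finite interval $\Delta\subset\Z$, let $\delta_\rho(\Delta)$ be the unique irreducible subrepresentation of the product of the $\nu^a\rho$, $a\in\Delta$, taken in decreasing order. It is essentially square integrable. A {\bf multisegment} $\m$ is a finite multiset of intervals, and its {\bf support} is the multiset sum of these intervals. Let $S_\rho(\m)$ be the standard module formed with the $\delta_\rho(\Delta)$, $\Delta\in\m$, and $L_\rho(\m)$ its irreducible quotient. The $L_\rho(\m)$ are the rigid representations on the line of $\rho$. In the Grothendieck group,
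\begin{equation}\label{mult}
S_\rho(\m)=\sum_{\n}c(\m,\n)\,L_\rho(\n),
\end{equation}
where $\n$ runs over the multisegments with the same support as $\m$. {\it The matrix $c$ is unitriangular and depends neither on $\rho$ nor on the field.} Indeed, [BK] reduces its computation to an affine Hecke algebra of type A whose parameter is a prime power. There the multiplicities are dimensions of intersection cohomology stalks which do not involve the parameter ([CG], 8.6).

\subsection{The normalized $\s$-intertwining operator}

Let $\theta\in Gal(E/F)$. For a representation $V$ of $GL_n(E)$, let $V^\theta$ be the same space with $g$ acting as $\theta(g)$. A {\bf $\theta$-operator} is an isomorphism $I:V\to V^\theta$. If one exists, $V$ is {\bf $\theta$-stable}. The map $f\mapsto f\circ\theta$ identifies $(V_1\times V_2)^\theta$ with $V_1^\theta\times V_2^\theta$. Thus $\theta$-operators $I_1,I_2$ give a $\theta$-operator $I_1\times I_2$ on $V_1\times V_2$, namely $f\mapsto (I_1\otimes I_2)\circ f\circ\theta^{-1}$.

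Fix a non-trivial additive character $\psi$ of $F$. Let $\Wh(V)$ be the dual of the space of Whittaker functionals on $V$ for $\psi\circ\tr_{E/F}$, continuous ones in the Archimedean case. The functor $\Wh$ is exact ([BZ], [CHM]), and $\theta$-operators act on it. A product of essentially square integrable representations has $\dim\Wh=1$. When $\dim \Wh(V)=1$, we call a $\theta$-operator {\bf normalized} if it is the identity on $\Wh(V)$.

If $\Pi$ is irreducible and $\theta$-stable, $S(\Pi)$ has a unique normalized $\theta$-operator. The operator $I_\Pi$ which it induces on the quotient $\Pi$ is the {\bf normalized operator} of $\Pi$. A product of normalized operators of standard modules is normalized, because the Jacquet integral is Galois invariant ([BH], proof of Lemma 2.3, and 2.6). So $I_\Pi$ is the operator used in [AC] and [BH]. It also follows, by (L), that
\begin{equation}\label{prodI}
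I_{\Pi_1\times\Pi_2}=I_{\Pi_1}\times I_{\Pi_2}
\end{equation}
for disjoint $\theta$-stable irreducible $\Pi_1,\Pi_2$.

For a $\s$-operator $I$ on $V$, the {\bf twisted character} $\chi_{V,I}$ is the distribution $f\mapsto\tr(V(f)I)$. We put $\chi_{\Pi,\s}=\chi_{\Pi,I_\Pi}$, and we write $\Theta(\Pi)$ for the twisted character of $S(\Pi)$ with its normalized operator. Both $\chi_{V,I}$ and $\tr(I\mid\Wh(V))$ are additive in $I$-stable filtrations. If $I$ permutes the terms of a direct sum, only the fixed terms contribute to either of them.

\begin{lemma}\label{JH}
Let $I$ be a $\theta$-operator on $V$.

{\rm (a)} If all the irreducible subquotients of $V$ are $\theta$-stable, then $V$ has an $I$-stable composition series.

{\rm (b)} If $\theta=\s$, then $\chi_{V,I}$ is a linear combination of the $\chi_{\Pi,\s}$, with $\Pi$ a $\s$-stable irreducible subquotient of $V$.
\end{lemma}

\begin{proof}
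We may assume that $V\neq0$ has no non-zero proper $I$-stable subrepresentation. Then $V$ equals its socle. Suppose it contains a $\theta$-stable irreducible $\Pi$. The map $\phi\mapsto I\phi I_\Pi^{-1}$ has an eigenvector in $\Hom(\Pi,V)$, whose image is $I$-stable; so $V\simeq\Pi$. If there is no such $\Pi$, then $I$ permutes the isotypic components of $V$ and fixes none of them. Both claims follow.
\end{proof}

\subsection{The Shintani relation}

For $g\in GL_n(E)$, the element $g\,\s(g)\cdots\s^{[E:F]-1}(g)$ is conjugate to an element of $GL_n(F)$, whose conjugacy class is $\N g$. We call $g$ {\bf $\s$-regular} if $\N g$ is regular semisimple. On the $\s$-regular set, twisted characters are functions ([AC]; [Lem] in positive characteristic), and from now on we regard them as such. In characteristic zero they are locally integrable, so the functions $\chi_{\Pi,\s}$ are linearly independent. For positive characteristic see section \ref{secaligned}.

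Let $R$ be the direct sum over $n$ of the spaces spanned by the twisted characters. For a representation $V$ of $GL_n(F)$ put
$$b(V)=\chi_V\circ\N .$$
The formula for induced twisted characters ([Cl], Theorem 2; [Lem]) shows that $\chi_{V_1,I_1}\times\chi_{V_2,I_2}=\chi_{V_1\times V_2,I_1\times I_2}$ defines a bilinear product on $R$. It also gives the compatibility of the Shintani relation with induction ([AC], [HL]): if $b(V_1),b(V_2)\in R$, then
\begin{equation}\label{ring}
b(V_1\times V_2)=b(V_1)\times b(V_2).
\end{equation}
Let $X(E/F)$ be the group of characters of $F^\times/N_{E/F}E^\times$. For $\eta\in X(E/F)$ we write $\eta V$ for the twist of $V$ by $\eta\circ\det$. Since $\det\N g=N_{E/F}\det g$, we have $b(\eta V)=b(V)$.

\subsection{Archimedean case}\label{arch}

Here $E/F=\C/\R$. Let $G=GL_n(\C)$, let $B$ be its upper triangular subgroup, and let $\iota:G\to G$ be transposition. The fixed locus $\Sigma$ of $\iota$ is the variety of invertible symmetric matrices.

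The group $B\times B$ acts on $G$ by $a\mapsto{}^t\beta_1a\beta_2$. The orbit $O_y$ of a permutation matrix $y\in\mathfrak S_n$ has codimension equal to the length $\ell(y)$. Its closure is the union of the $O_z$ with $z\geq y$ in the Bruhat order. Let $w_0$ be the longest permutation, and $\I=\{y:y^2=1\}$. The orbits of the diagonal $B$ on $\Sigma$ are the $Q_y=O_y\cap\Sigma$, $y\in\I$. The codimension of $Q_y$ in $\Sigma$ is
$$d(y)=\tfrac12\big(\ell(y)+\#\{i:i<y(i)\}\big)$$
([RS]). Its irreducible equivariant local systems have rank one.

We normalize intersection complexes so that they lie in degree $0$ on the open stratum. Put $\cP_y=\IC(\overline{O_y})[\dim O_y]$, and let $\cM_y$ be the extension by zero of $\C_{O_y}[\dim O_y]$. Both are perverse.

Fix $\lambda\in\C^n$ with $\lambda_{i+1}-\lambda_i\in\Z_{\geq0}$, and let $W_\lambda$ be its stabilizer in $\mathfrak S_n$. The infinitesimal character of any rigid representation of $GL_n(\R)$ has this form. We call $\lambda$ {\bf regular} if $W_\lambda=1$. For $y\in\I$, let $S_\lambda(y)$ be the standard module of $GL_n(\C)$ formed with the characters $z^{\lambda_i}\bar z^{\lambda_{y(i)}}$, and $L_\lambda(y)$ its irreducible quotient. They are $\s$-stable, and they determine and are determined by the double coset $W_\lambda yW_\lambda$. The longest element of this double coset lies in $\I$.

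The maps $g\mapsto{}^tgg$ and $(g,h)\mapsto{}^tgh$ identify $\Sigma$ and $G$ with the complexifications of $O(n)\backslash GL_n(\R)$ and $U(n)\backslash GL_n(\C)$. The automorphism $\s$ exchanges $g$ and $h$, so it becomes $\iota$. Beilinson--Bernstein localization, and its comparison with the Langlands classification, therefore take the following form ([BB], [Vo], [HMSW]).

\head{(B1)} There is an exact functor $\Gamma_\R$ from $B$-equivariant perverse sheaves on $\Sigma$ to representations of $GL_n(\R)$ with infinitesimal character $\lambda$. Each irreducible such representation is the image of exactly one simple object. There is a similar functor $\Gamma_\C$ for $B\times B$, $G$, $GL_n(\C)$ and $(\lambda,\lambda)$, and $\Gamma_\C(\iota^*\cP)=\Gamma_\C(\cP)^\s$ functorially. For regular $\lambda$ both functors are equivalences.

\head{(B2)} For $y\in\I$ we have $\Gamma_\C(\cM_y)\simeq S_\lambda(y)$. The representation $\Gamma_\C(\cP_y)$ is $L_\lambda(y)$ if $y$ is longest in $W_\lambda yW_\lambda$, and is zero otherwise.

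\head{(B3)} Let $\cL$ be an equivariant local system of rank one on $Q_y$. The image under $\Gamma_\R$ of the extension by zero of $\cL[\dim Q_y]$ has the character of a standard module whose Langlands parameter restricts to $\bigoplus_iz^{\lambda_i}\bar z^{\lambda_{y(i)}}$ on $\C^\times$.
\medskip

For singular $\lambda$, the assertions on standard modules follow from the regular case by translation. One starts from a weight with consecutive differences $N(\lambda_{i+1}-\lambda_i)+1$, with $N$ large, so that an order with decreasing exponents remains so after translation.

For $w\in\I$, let $\iota$ act on $\IC(\overline{O_w})$ by the involution which extends its natural action on $\C_{O_w}$. Let $\pi$ be irreducible with infinitesimal character $\lambda$, and write $\pi=\Gamma_\R(\IC(\overline{Q_v},\cL)[\dim Q_v])$. We put $v(\pi)=v$ and, for $a\in\Sigma$,
$$t_w(a)=\sum_i(-1)^i\tr\big(\iota\mid\mathcal H^i_a\IC(\overline{O_w})\big),\qquad
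e_\pi(a)=\sum_i(-1)^i\dim\mathcal H^i_a\IC(\overline{Q_v},\cL).$$
These functions are constant on $B$-orbits. The number $e_\pi(y)$ is a sum of values at $1$ of the polynomials of [LV1] for $GL_n(\R)$. The number $t_w(y)$ is the value at $1$ of the polynomial of [LV2] for the twisted involutions $w_0y$ and $w_0w$.

\section{Results}

Theorem A is known. Part (a) is in [AC], chapter 1, and in [HL] for positive characteristic. Part (b) follows from the compatibility with Langlands parameters by Clifford theory; see also [BH], Theorem A.

\head{Theorem A.} {\it {\rm (a)} Every essentially tempered $\tau$ satisfies \eqref{Sh} with a $\s$-stable essentially tempered $\tau_E$ of the same exponent. The Langlands parameter of $\tau_E$ is the restriction of that of $\tau$.

{\rm (b)} Let $F$ be non-Archimedean and $\rho$ cuspidal. There is a cuspidal $\rho'$ over $E$, with Galois orbit of some cardinality $r$, such that for every interval $\Delta$
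$$\delta_\rho(\Delta)_E=\delta_{\rho'}(\Delta)\times\delta_{\rho'}(\Delta)^\s\times\dots\times\delta_{\rho'}(\Delta)^{\s^{r-1}}.$$
The map $\rho\mapsto\rho'$ induces a bijection from the $X(E/F)$-orbits of cuspidal representations over $F$ to the Galois orbits of cuspidal representations over $E$, all ranks being taken together.}
\medskip

For any irreducible $\pi$, the standard module of $\pi_E$ is by definition obtained from $S(\pi)$ by base change of its factors. By \eqref{ring},
\begin{equation}\label{std}
b(S(\pi))=\Theta(\pi_E).
\end{equation}
So $b$ always takes values in $R$. Since $\|\pi_E\|=\|\pi\|$, Lemma \ref{JH} gives constants $a_\Pi$ with
\begin{equation}\label{lead}
b(\pi)=\chi_{\pi_E,\s}+\sum_{\|\Pi\|<\|\pi\|}a_\Pi\,\chi_{\Pi,\s}.
\end{equation}

We now state the new results, first for $F$ non-Archimedean. Choose one representative in each $X(E/F)$-orbit of unitary cuspidal representations. Let $\mathcal D$ be the set of their twists by the $\nu^s$, $s\in\R$. It is a union of lines, and it meets every $X(E/F)$-orbit of cuspidal representations exactly once. An irreducible representation is {\bf aligned} if its cuspidal support lies in $\mathcal D$.

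A rigid $\pi$ has exactly one aligned twist $\eta\pi$ with $\eta\in X(E/F)$, which we denote by $\pi^\flat$. If $\pi$ is irreducible with rigid factors $\pi_1,\dots,\pi_k$, put
$$\pi^\flat=\pi_1^\flat\times\dots\times\pi_k^\flat .$$
The factors need no longer be disjoint, so $\pi^\flat$ may be reducible. Its composition factors are aligned and do not depend on the order of the product.

\head{Theorem B.} {\it Let $F$ be non-Archimedean. Every aligned representation has a Shintani lift. Every $\s$-stable irreducible representation of $GL_n(E)$ is the Shintani lift of exactly one aligned representation of $GL_n(F)$.}

\head{Theorem C.} {\it Let $F$ be non-Archimedean, and $\pi$ irreducible with rigid factors $\pi_1,\dots,\pi_k$.

{\rm (a)} With $\tau$ running over the aligned representations and $[\pi^\flat:\tau]$ denoting multiplicity,
$$\chi_\pi\circ\N=\sum_\tau[\pi^\flat:\tau]\,\chi_{\tau_E,\s}.$$

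{\rm (b)} The following conditions are equivalent:
\begin{itemize}
\item[\rm (i)] $\pi$ has a Shintani lift;
\item[\rm (ii)] $\chi_\pi\circ\N=\chi_{\Pi,\s}$ for some $\s$-stable irreducible $\Pi$;
\item[\rm (iii)] $\pi^\flat$ is irreducible;
\item[\rm (iv)] $\pi_{1,E}\times\dots\times\pi_{k,E}$ is irreducible.
\end{itemize}}

\head{Corollary.} {\it Let $F$ be non-Archimedean. All rigid representations, among them the elliptic and the ladder representations, have a Shintani lift. So do all irreducible unitary representations. A generic $\pi$ has a Shintani lift if and only if $\pi_E$ is generic.}

\head{Example.} Let $\eta\in X(E/F)$ be non-trivial, and let $\tau_1,\tau_2$ be rigid on the line of the trivial character of $F^\times$. Then $\tau_1\times\eta\tau_2$ is irreducible, and it has a Shintani lift exactly when $\tau_1\times\tau_2$ is irreducible. So any criterion for \eqref{Sh} must decide the irreducibility of all such products. The case $\tau_1=\nu$, $\tau_2=1$ is the counterexample of [BH]. By [Lec], the relation can fail even when $\tau_1=\tau_2$.

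\head{The case $F=\R$.} We use the notation of section \ref{arch}.

\head{Theorem D.} {\it {\rm (a)} An irreducible representation of $GL_n(\R)$ has a Shintani lift if and only if each of its rigid factors has one.

{\rm (b)} Let $\pi$ be rigid with infinitesimal character $\lambda$, and put $v=v(\pi)$. Write $\pi_E=L_\lambda(w)$ with $w$ longest in its double coset. Then $\pi$ has a Shintani lift if and only if, for every $C\in W_\lambda\backslash\mathfrak S_n/W_\lambda$,
$$\sum_{y\in C\cap\I}(-1)^{d(y)-d(v)}e_\pi(y)=\sum_{y\in C\cap\I}(-1)^{d(y)-d(w)}t_w(y).$$
For regular $\lambda$ this is equivalent to $e_\pi=t_w$, and it forces $v=w$.}

\head{Theorem E.} {\it Let $n\geq7$, let $\lambda$ be regular, and let $w=(2\,5)(3\,6)$. The $\s$-stable irreducible representation $L_\lambda(w)$ of $GL_n(\C)$ satisfies the Shintani relation with no irreducible representation of $GL_n(\R)$.}

\section{Proofs}\label{proofs}

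Up to the end of section \ref{secgeneral}, $F$ is non-Archimedean.

\subsection{Operators on a stable line}

Let $\theta\in Gal(E/F)$, and let $\rho'$ be a $\theta$-stable cuspidal representation of $GL_m(E)$. All the $S_{\rho'}(\m)$ and $L_{\rho'}(\m)$ are then $\theta$-stable.

\begin{prop}\label{stable}
Let $J$ be the normalized $\theta$-operator of $S_{\rho'}(\m)$. There is a $J$-stable composition series of $S_{\rho'}(\m)$, and $J$ induces the normalized operator on each of its factors.
\end{prop}

\begin{proof}
The series exists by Lemma \ref{JH}(a). Let $k$ be the cardinality of the support of $\m$, counted with multiplicity. Let $Q=MN$ be the standard parabolic subgroup of $GL_{km}(E)$ with $M=GL_m(E)^k$. Realize all the $\nu^a\rho'$ on one space. They then have the same normalized operator $I$.

Let $V$ be a representation of $GL_{km}(E)$ whose only line is that of $\rho'$. A $\theta$-operator on $V$ induces one on the normalized Jacquet module $V_N$. Call the operator {\it positive} if $V_N$ has a stable filtration whose quotients, with their operators, are of the form
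\begin{equation}\label{pieces}
(\nu^{a_1}\rho'\otimes\dots\otimes\nu^{a_k}\rho',\ I^{\otimes k}).
\end{equation}
Positivity passes to stable subquotients, by exactness of the Jacquet functor and the Jordan--H\"older theorem for $M\rtimes_\theta\Z$. An irreducible $V$ has at most one positive operator. Indeed, $V_N\neq0$, and by Schur's lemma a pair \eqref{pieces} ceases to be of that form when its operator is multiplied by a scalar other than $1$.

We claim that $I\times\dots\times I$ is positive on $P=\nu^{a_1}\rho'\times\dots\times\nu^{a_k}\rho'$. We use the geometric lemma ([BZ], 2.12 and 5.2). The filtration of $P_N$ by supports in the double cosets $QwQ$ is stable, since each coset contains a permutation matrix $w$. As $\rho'$ is cuspidal, only the $w$ which permute the blocks of $M$ contribute. For such a $w$, the graded piece is identified with the tensor product of the $\nu^{a_i}\rho'$, in a permuted order, by the map
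$$f\mapsto\int_{(N\cap w^{-1}Nw)\backslash N}f(wu)\,du$$
followed by a permutation of the tensor factors. Now $\theta$ fixes $w$, and it preserves $du$ because it has finite order. So the integral carries $f\mapsto I^{\otimes k}\circ f\circ\theta^{-1}$ to $I^{\otimes k}$. This operator commutes with permutations of the factors, which proves the claim.

Each $\delta_{\rho'}(\Delta)$ is the unique irreducible subrepresentation of a product of $\nu^a\rho'$, so it is stable under the product operator. By transitivity of induction, $S_{\rho'}(\m)$ is a stable subrepresentation of some $P$ as above. The operator of $P$ is normalized, and $\Wh(S_{\rho'}(\m))=\Wh(P)$. So its restriction is $J$, and $J$ is positive.

This holds for every $\m$. Passing to quotients, we see that the normalized operator of every $L_{\rho'}(\n)$ is positive. The operator induced by $J$ on a factor of a stable composition series is positive too. By uniqueness it is the normalized one.
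\end{proof}

\subsection{Shintani lift for rigid representations}\label{secrigid}

We need a functorial form of the commutativity in (L).

\begin{lemma}\label{swap}
Fix two sets of lines over $E$ with no common element. For $V$ with lines in the first set and $W$ with lines in the second, there is an isomorphism $V\times W\to W\times V$, functorial in $V$ and $W$.
\end{lemma}

\begin{proof}
Take the Jacquet module of $V\times W$ for the parabolic subgroup from which $W\times V$ is induced. By the geometric lemma it has a functorial filtration in which one graded piece is $W\otimes V$. In every irreducible subquotient of the other pieces, the first tensor factor has a line in the first set. Representations of finite length split functorially according to cuspidal support. So $W\otimes V$ is functorially a direct summand of the Jacquet module.

By Frobenius reciprocity, the projection onto this summand gives a functorial map $V\times W\to W\times V$. For irreducible $V$ and $W$ it is non-zero, hence an isomorphism by (L). The general case follows by induction on the lengths.
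\end{proof}

\begin{prop}\label{rigid}
Every $L_\rho(\m)$ has a Shintani lift.
\end{prop}

\begin{proof}
Take $\rho'$ and $r$ as in Theorem A, and put $\theta=\s^r$. The $\rho'^{\s^i}$, $0\leq i<r$, are pairwise non-isomorphic and have the same exponent, so their lines are distinct. For representations $V_0,\dots,V_{r-1}$ of one group, all on the line of $\rho'$, put
$$T(V_0,\dots,V_{r-1})=V_0\times V_1^\s\times\dots\times V_{r-1}^{\s^{r-1}},\qquad T(V)=T(V,\dots,V).$$
The first functor is exact in each variable. By Theorem A and (L),
\begin{equation}\label{T}
T(L_{\rho'}(\m))\simeq L_\rho(\m)_E,\qquad T(S_{\rho'}(\m))\simeq S(L_\rho(\m)_E).
\end{equation}

Suppose that each $V_i$ carries a $\theta$-operator $J_i$. Put $W=V_1^\s\times\dots\times V_{r-1}^{\s^{r-1}}$. Lemma \ref{swap} and $J_0$ give an isomorphism
$$A:\ T(V_0,\dots,V_{r-1})=V_0\times W\to W\times V_0\to W\times V_0^{\theta}\simeq T(V_1,\dots,V_{r-1},V_0)^\s,$$
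functorial in the pairs $(V_i,J_i)$. For $r=1$ we take $A=J_0$. In particular, a $\theta$-operator on $V$ gives a $\s$-operator $A$ on $T(V)$. We always give $S_{\rho'}(\m)$ and $L_{\rho'}(\n)$ their normalized $\theta$-operators.

Let $0=V^0\subset V^1\subset\dots\subset V^h=S$ be a stable composition series of $S=S_{\rho'}(\m)$, with factors $U_j=V^j/V^{j-1}$. By Proposition \ref{stable}, each $U_j$ inherits its normalized operator. Filter $T(S)$ by the subrepresentations
$$\sum_{j_0+\dots+j_{r-1}\leq p}T(V^{j_0},\dots,V^{j_{r-1}}),\qquad p\geq0.$$
By exactness, the associated graded representation is the direct sum of all the $T(U_{j_0},\dots,U_{j_{r-1}})$. By functoriality, $A$ preserves the filtration, and it maps the summand of index $(j_0,\dots,j_{r-1})$ to that of index $(j_1,\dots,j_{r-1},j_0)$ by the corresponding map $A$. The fixed summands are the $T(U_j)$. Hence
\begin{equation}\label{add}
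\chi_{T(S),A}=\sum_{\n}c(\m,\n)\,\chi_{T(L_{\rho'}(\n)),A}.
\end{equation}

It remains to compare $A$ with the normalized operators. Fix the support of the multisegments. Exactly one $L_{\rho'}(\n)$ with this support is generic; call it $U$. Let $\kappa\neq0$ be the scalar by which $A$ acts on the line $\Wh(T(U))$. It depends only on the support. The representation $U$ occurs once in $S$, and $T(U)$ is the only summand above with $\Wh\neq0$. So $A$ acts on $\Wh(T(S))$ by $\kappa$.

By \eqref{T}, $\kappa^{-1}A$ is therefore the normalized operator of the standard module $T(S)$. By functoriality, it induces $\kappa^{-1}A$ on the quotient $T(L_{\rho'}(\m))$, and this is by definition the normalized operator of that quotient. This holds for every $\m$ with the given support. Dividing \eqref{add} by $\kappa$, and using \eqref{std} and \eqref{mult}, we get
$$\sum_{\n}c(\m,\n)\,\chi_{L_\rho(\n)_E,\s}=\Theta(L_\rho(\m)_E)=b(S_\rho(\m))=\sum_{\n}c(\m,\n)\,b(L_\rho(\n)).$$
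The matrix $c$ is invertible, so $b(L_\rho(\n))=\chi_{L_\rho(\n)_E,\s}$ for all $\n$.
\end{proof}

\subsection{Shintani lift for aligned representations (Theorem B)}\label{secaligned}

Let $\tau$ be aligned, with rigid factors $\tau_1,\dots,\tau_k$. Distinct lines in $\mathcal D$ are not twists of one another by $X(E/F)$. So the $\tau_{i,E}$ are pairwise disjoint by Theorem A(b), and their product is $\tau_E$ by (L). Proposition \ref{rigid}, \eqref{ring} and \eqref{prodI} give $b(\tau)=\chi_{\tau_E,\s}$.

An irreducible $\Pi$ is $\s$-stable if and only if the multiset of essentially square integrable factors of $S(\Pi)$ is a sum of Galois orbits. By Theorem A(b), each such orbit comes from exactly one aligned essentially square integrable representation. So $\tau\mapsto\tau_E$ is a bijection from the aligned representations to the $\s$-stable irreducible ones. This proves Theorem B.\qed
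\medskip

The next lemma needs a proof only in positive characteristic.

\begin{lemma}\label{indep}
The functions $\chi_{\Pi,\s}$, for $\Pi$ irreducible and $\s$-stable, are linearly independent.
\end{lemma}

\begin{proof}
By Theorem B and unitriangularity, it suffices to prove that the $b(S(\tau))$, for $\tau$ aligned, are independent. Suppose there is a non-trivial relation. Among the standard modules occurring in it, choose one with the least number $k$ of essentially square integrable factors. Let $M=\prod_{i=1}^kGL_{n_i}(F)$ be its Levi subgroup.

Let $\gamma=(\gamma_i)\in M$ be elliptic in $M$ and regular in $GL_n(F)$. By local class field theory, $\gamma$ is a norm if every $\det\gamma_i$ is a norm ([AC], chapter 1, Lemma 1.4). Evaluate the relation at such a $\gamma$, using the induced character formula [vD]. By minimality of $k$, only the modules induced from conjugates of $M$ contribute. We obtain $\sum_\delta a_\delta\chi_\delta(\gamma)=0$, where $\delta$ runs over the essentially square integrable representations of $M$ with aligned factors, and the $a_\delta$ are not all zero.

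It follows that $\sum_\delta\sum_{\eta\in X(E/F)^k}a_\delta\,\chi_{\eta\delta}$ vanishes on the whole elliptic regular set of $M$. On that set, the characters of essentially square integrable representations are linearly independent by the orthogonality relations ([Ba] in positive characteristic). Distinct $\delta$ in our sum lie in distinct $X(E/F)^k$-orbits. So all the $a_\delta$ vanish, a contradiction.
\end{proof}

\subsection{Shintani lift for arbitrary representations (Theorem C)}\label{secgeneral}

We have $b(\pi_i)=b(\pi_i^\flat)$, so $b(\pi)=b(\pi^\flat)$ by \eqref{ring}. Applying Theorem B to the composition factors of $\pi^\flat$ gives (a).

Conditions (i) and (ii) are equivalent by \eqref{lead} and Lemma \ref{indep}. Conditions (ii) and (iii) are equivalent by (a), Lemma \ref{indep} and the injectivity of $\tau\mapsto\tau_E$ on aligned representations.

To compare (iii) and (iv), group the indices $i$ according to the line of $\pi_i^\flat$. Note that $\pi_{i,E}=(\pi_i^\flat)_E$. Different groups give disjoint representations, both over $F$ and over $E$. By (L) we may therefore assume that there is one group, say $\pi_i^\flat=L_\rho(\m_i)$ for all $i$.

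Put $V=L_{\rho'}(\m_1)\times\dots\times L_{\rho'}(\m_k)$. In the Grothendieck group, standard modules multiply by addition of multisegments. So the length $h$ of $V$ is determined by the $\m_i$ and the matrix $c$, and it equals the length of $\pi^\flat$. By \eqref{T}, the product $\pi_{1,E}\times\dots\times\pi_{k,E}$ has the same composition factors as $T(V)$, whose length is $h^r$ by (L). Thus (iii) and (iv) both mean that $h=1$.\qed

\head{Proof of the Corollary.} The first assertion is Proposition \ref{rigid}.

By [Ta], the irreducible unitary representations are exactly the products of representations $u$ and $\nu^\alpha u\times\nu^{-\alpha}u$, with $u$ a unitary Speh representation and $0<\alpha<\frac12$. If $\pi$ is such a product, $\pi^\flat$ has the composition factors of the product obtained by replacing each $u$ with $u^\flat$. This product has the same form, so it is irreducible.

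If $\pi$ is generic, each $\pi_i$ equals its standard module. By \eqref{mult} and \eqref{T}, so does each $\pi_{i,E}$. The product in (iv) then has the composition factors of $S(\pi_E)$, which is irreducible if and only if $\pi_E$ is generic ([Ze], 9.7).\qed

\subsection{Shintani lift for $GL_n(\R)$ (Theorem D)}

From now on $E/F=\C/\R$. Let $\pi$ have rigid factors $\pi_1,\dots,\pi_k$. Write $b(\pi_i)=\sum_\Pi a_i(\Pi)\chi_{\Pi,\s}$. The $\Pi$ which occur have the infinitesimal character of $\pi_{i,E}$, and $a_i(\pi_{i,E})=1$ by \eqref{lead}. By \eqref{ring}, (L) and \eqref{prodI},
$$b(\pi)=\sum_{\Pi_1,\dots,\Pi_k}a_1(\Pi_1)\cdots a_k(\Pi_k)\,\chi_{\Pi_1\times\dots\times\Pi_k,\s}.$$
The products on the right are irreducible and pairwise non-isomorphic. So the sum reduces to $\chi_{\pi_E,\s}$ exactly when each $b(\pi_i)$ reduces to $\chi_{\pi_{i,E},\s}$. This proves (a).

For (b), we expand both sides of \eqref{Sh} in the functions $\Theta_y=\Theta(L_\lambda(y))$, $y\in\I$.

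\begin{prop}\label{twKL}
If $w\in\I$ is longest in $W_\lambda wW_\lambda$, then
$$\chi_{L_\lambda(w),\s}=\sum_{y\in\I}(-1)^{d(y)-d(w)}\,t_w(y)\,\Theta_y .$$
\end{prop}

\begin{proof}
Consider pairs $(\cP,\phi)$, where $\cP$ is a $B\times B$-equivariant perverse sheaf on $G$ and $\phi:\iota^*\cP\to\cP$ is an involutive isomorphism. Following [LV2], section 2, let $K$ be their Grothendieck group modulo two kinds of classes: the sums $[\cP,\phi]+[\cP,-\phi]$, and the classes of the $\cP\oplus\iota^*\cP$ with the exchange map. The stabilizers in $B\times B$ are connected, so cohomology sheaves are constant on orbits. Also $\iota(O_y)=O_{y^{-1}}$. Filtering by orbits gives, for every $w\in\I$ and with the natural involutions,
\begin{equation}\label{K}
[\cP_w]=\sum_{y\in\I}(-1)^{\ell(y)-\ell(w)}\,t_w(y)\,[\cM_y]\quad\text{in }K.
\end{equation}
Here $t_w(w)=1$, and $t_w(y)=0$ unless $y\geq w$.

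By (B1), $\phi$ gives a $\s$-operator on $\Gamma_\C(\cP)$. Its twisted character and its trace on $\Wh$ both factor through $K$. By (B2), the operator on $\Gamma_\C(\cM_y)$ is the normalized one times a sign, which we write $(-1)^{\ell(y)}\varepsilon(y)$. We determine $\varepsilon$.

We have $\cP_{w_0}=\cM_{w_0}$, so $\Wh(\Gamma_\C(\cP_{w_0}))\neq0$. This sheaf is a composition factor of every $\cM_w$, since every Verma module with regular integral weight contains the antidominant simple module. As $\dim\Wh(S_\lambda(w))=1$, it follows that $\Wh(\Gamma_\C(\cP_w))=0$ for $w\neq w_0$. Taking traces on $\Wh$ in \eqref{K}, we get
\begin{equation}\label{system}
\sum_{y\in\I}\varepsilon(y)\,t_w(y)=0\qquad(w\in\I,\ w\neq w_0).
\end{equation}
This system is triangular, so it determines $\varepsilon$ from $\varepsilon(w_0)$.

We check that $(-1)^{d(y)}$ is a solution. Given $w\neq w_0$ in $\I$, choose $s=(i\ \ i+1)$ with $sw>w$; then also $ws>w$. Let $P_s\supset B$ be the corresponding minimal parabolic subgroup. The variety $\overline{O_w}$ is stable under $P_s\times P_s$, and the diagonal $P_s$ commutes with $\iota$. So $t_w$ is $P_s$-invariant on $\Sigma$ (compare [LV2], 3.4).

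For $y\in\I$, put $y'=sys$ if $sys\neq y$, and $y'=sy$ otherwise. Then $y\mapsto y'$ is an involution of $\I$, and $d(y')=d(y)\pm1$. The matrices $y$ and $y'$ lie in one $P_s$-orbit. This is clear in the first case. In the second, they differ only by two non-degenerate symmetric blocks in the positions $i,i+1$, and such blocks are equivalent under $GL_2(\C)$. So the terms of $\sum_y(-1)^{d(y)}t_w(y)$ cancel in pairs.

Thus $\varepsilon(y)=(-1)^{d(y)}$ up to one global sign. Taking twisted characters in \eqref{K} now gives the stated formula up to sign. Since $w$ is longest in its double coset, no $y>w$ lies in that coset. So $\Theta_w$ has coefficient $1$ on the right. By unitriangularity it has coefficient $1$ on the left, and the sign is $+$.
\end{proof}

Now let $\pi=\Gamma_\R(\IC(\overline{Q_v},\cL)[\dim Q_v])$. Filter this complex by orbits, and decompose its cohomology sheaves on each $Q_y$ into local systems of rank one. By (B3) and \eqref{std}, each one which lies in degree $i$ of $\IC(\overline{Q_v},\cL)$ contributes $(-1)^{i+d(y)-d(v)}\Theta_y$ to $b(\pi)$. Therefore
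$$b(\pi)=\sum_{y\in\I}(-1)^{d(y)-d(v)}\,e_\pi(y)\,\Theta_y .$$
The function $\Theta_y$ depends only on $W_\lambda yW_\lambda$, and distinct double cosets give linearly independent functions. Comparison with Proposition \ref{twKL} gives the criterion of (b).

For regular $\lambda$ the criterion reads $(-1)^{d(v)}e_\pi=(-1)^{d(w)}t_w$. The least elements of the supports of $e_\pi$ and $t_w$ in $\I$ are $v$ and $w$. So this equality forces $v=w$, and so does the equality $e_\pi=t_w$. Hence the two are equivalent. This proves Theorem D.\qed

\subsection{A representation which is not a Shintani lift (Theorem E)}

Suppose that $b(\pi)=\chi_{L_\lambda(w),\s}$ with $\pi$ irreducible. By \eqref{lead}, $\pi_E=L_\lambda(w)$, so $\pi$ has infinitesimal character $\lambda$. By Theorem D, $\pi$ comes from a local system $\cL$ of rank one on $Q_w$, and $e_\pi=t_w$. Let $a_0\in\Sigma$ be the permutation matrix of $(1\,5)(2\,6)(3\,7)$. We shall show that $t_w(a_0)$ is odd and that $e_\pi(a_0)=2$.

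\head{The orbit closure.} For $a\in G$, let $D$ be its upper left $3\times3$ block, and put $x=(a_{14},a_{24},a_{34})$ and $x'=(a_{41},a_{42},a_{43})$, viewed as columns. Transposition acts by $(D,x,x')\mapsto({}^tD,x',x)$. Let $\cX\subset\C^{15}$ be the variety of triples such that the $3\times4$ matrices $(D\,|\,x)$ and $({}^tD\,|\,x')$ have rank at most $1$. It is the image of
$$\widetilde\cX=\{(L,L',D,x,x'):\ L,L'\in\PP^2,\ D\in L\otimes L',\ x\in L,\ x'\in L'\},$$
a vector bundle of rank $3$ over $\PP^2\times\PP^2$. The projection $p:\widetilde\cX\to\cX$ is proper. It commutes with $\iota$ if we let $\iota$ exchange $L$ and $L'$. It is an isomorphism outside
$$Z=\{D=0,\ x=0\}\quad\text{and}\quad Z'=\{D=0,\ x'=0\}.$$
These two subspaces are exchanged by $\iota$ and meet only at $0$. In particular, $\cX$ is irreducible of dimension $7$.

The set of $a\in G$ with $(D,x,x')\in\cX$ is closed and $B\times B$-stable. It is open in the product of $\cX$ with an affine space, so it is irreducible of codimension $8$. It contains the matrix $w$, and $\ell(w)=8$. Hence it is $\overline{O_w}$. The point $a_0$ lies over $0\in\cX$.

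\head{The trace is odd.} By the decomposition theorem [BBD],
$$Rp_*\C[7]\simeq\IC(\cX)[7]\oplus\mathcal K\oplus\mathcal K'\oplus\mathcal K_0.$$
Here $\mathcal K_0$ collects the shifted simple summands supported at $0$, while $\mathcal K$ and $\mathcal K'$ collect the remaining ones supported in $Z$ and $Z'$ respectively. The stalk of the left side at $0$ is $H^{*+7}(\PP^2\times\PP^2)$. It has total dimension $9$ and lies in odd degrees.

By uniqueness of the simple summands, $\mathcal K'\simeq\iota^*\mathcal K$ and $\mathcal K_0$ is self-dual. So the stalk of $\mathcal K\oplus\mathcal K'$ at $0$ has even dimension. The stalk of $\mathcal K_0$ is symmetric about degree $0$ and vanishes in that degree, so it has even dimension too. Hence the stalk of $\IC(\cX)$ at $0$ has odd dimension. The alternating trace of an involution on it is odd, so $t_w(a_0)$ is odd.

\head{The Euler characteristic is $2$.} Let $\cY=\cX^\iota$, a cone which meets $Z\cup Z'$ only at $0$. The map $p$ identifies $\cY\setminus\{0\}$ with the complement of the zero section in the bundle $\mathcal O(-2)\oplus\mathcal O(-1)$ over $\PP^2$. So $\cY\setminus\{0\}$ is smooth of dimension $4$, connected and simply connected, and it lies in the smooth locus of $\cX$.

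The Euler class of this bundle is twice a generator of $H^4(\PP^2,\Z)$. By the Gysin sequence, the Betti numbers of $\cY\setminus\{0\}$ in degrees $0,1,2,3$ are $1,0,1,0$. The stalk of $\IC(\cY)$ at $0$ is the cohomology of $\cY\setminus\{0\}$ in these degrees. Its Euler characteristic is therefore $2$.

The variety $\overline{O_w}\cap\Sigma$ is open in the product of $\cY$ with an affine space. It is thus irreducible, and equals $\overline{Q_w}$. Let $\Omega$ be its part over $\cY\setminus\{0\}$. Both $\overline{Q_w}$ and $\overline{O_w}$ are smooth at the points of $\Omega$. In particular $e_\pi=t_w=1$ on $\Omega$.

If $\cL$ had non-trivial monodromy around a divisor of $\Omega$ contained in $\Omega\setminus Q_w$, the stalk of $\IC(\overline{Q_w},\cL)$ would vanish at a general point of that divisor, contrary to $e_\pi=1$. So $\cL$ extends to a local system on $\Omega$.

A small neighbourhood of $a_0$ in $\overline{Q_w}$ is the product of a ball with a truncation of the cone $\cY$. Its intersection with $\Omega$ is homotopy equivalent to $\cY\setminus\{0\}$, so $\cL$ is trivial there. Hence $e_\pi(a_0)$ is the Euler characteristic of the stalk of $\IC(\cY)$ at $0$, which is $2$. This contradicts $e_\pi=t_w$ and proves Theorem E.\qed

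\section{Bibliography}

{\small\parindent0pt\parskip3pt

[AAM] J. Adams, N. Arancibia Robert, P. Mezo, Equivalent definitions of Arthur packets for real classical groups, arXiv:2108.05788.

[ABV] J. Adams, D. Barbasch, D. Vogan, {\it The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

[AC] J. Arthur, L. Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

[Ba] A. I. Badulescu, Orthogonalit\'e des caract\`eres pour $GL_n$ sur un corps local de caract\'eristique non nulle, Manuscripta Math. 101 (2000), 49--70.

[BB] A. Beilinson, J. Bernstein, Localisation de $\mathfrak g$-modules, C. R. Acad. Sci. Paris 292 (1981), 15--18.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

[BH] A. I. Badulescu, G. Henniart, Shintani relation for base change: unitary and elliptic representations, Contemp. Math. 664 (2016); arXiv:1605.06948.

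[BK] C. Bushnell, P. Kutzko, {\it The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.

[BW] A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, Ann. of Math. Studies 94, 1980.

[BZ] J. Bernstein, A. Zelevinsky, Induced representations of reductive $p$-adic groups I, Ann. Sci. \'Ec. Norm. Sup. 10 (1977), 441--472.

[CG] N. Chriss, V. Ginzburg, {\it Representation theory and complex geometry}, Birkh\"auser, 1997.

[Ch] Y. Chai, Twisted Kazhdan--Lusztig conjecture for $p$-adic general linear group, arXiv:2604.21731.

[CHM] W. Casselman, H. Hecht, D. Mili\v ci\'c, Bruhat filtrations and Whittaker vectors for real groups, Proc. Sympos. Pure Math. 68 (2000), 151--190.

[Cl] L. Clozel, Th\'eor\`eme d'Atiyah--Bott pour les vari\'et\'es $p$-adiques et caract\`eres des groupes r\'eductifs, M\'em. Soc. Math. France 15 (1984), 39--64.

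[CM] A. Christie, P. Mezo, Twisted endoscopy from a sheaf-theoretic perspective, arXiv:1609.01542.

[FL] M. Fatou, B. Lemaire, Induction automorphe: repr\'esentations unitaires et spectre r\'esiduel, arXiv:2505.02775.

[HL] G. Henniart, B. Lemaire, Changement de base et induction automorphe pour $GL_n$ en caract\'eristique non nulle, M\'em. Soc. Math. France 124 (2011).

[HMSW] H. Hecht, D. Mili\v ci\'c, W. Schmid, J. Wolf, Localization and standard modules for real semisimple Lie groups I, Invent. Math. 90 (1987), 297--332.

[Lec] B. Leclerc, Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$, Transform. Groups 8 (2003), 95--104.

[Lem] B. Lemaire, Caract\`eres tordus des repr\'esentations admissibles, in Ast\'erisque 386 (2017).

[LV1] G. Lusztig, D. Vogan, Singularities of closures of $K$-orbits on flag manifolds, Invent. Math. 71 (1983), 365--379.

[LV2] G. Lusztig, D. Vogan, Hecke algebras and involutions in Weyl groups, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012), 323--354; arXiv:1109.4606.

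[MS] A. Mitra, E. Sayag, Models of representations and Langlands functoriality, arXiv:1808.04910.

[RS] R. Richardson, T. Springer, The Bruhat order on symmetric varieties, Geom. Dedicata 35 (1990), 389--436.

[SV] B. Speh, D. Vogan, Reducibility of generalized principal series representations, Acta Math. 145 (1980), 227--299.

[Ta] M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case), Ann. Sci. \'Ec. Norm. Sup. 19 (1986), 335--382.

[vD] G. van Dijk, Computation of certain induced characters of $p$-adic groups, Math. Ann. 199 (1972), 229--240.

[Vo] D. Vogan, Irreducible characters of semisimple Lie groups III, Invent. Math. 71 (1983), 381--417.

[Ze] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, Ann. Sci. \'Ec. Norm. Sup. 13 (1980), 165--210.

}

\end{document}
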